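\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\uz}{\underline{\mathbb Z}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\lrto}{\longrightarrow}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{The higher-dimensional Contou-Carr\`ere symbol: a short proof of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
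Gorchinskiy and Osipov showed that, over a torsion free base ring, every functorial Steinberg symbol in $n+1$ arguments on $n$ times iterated Laurent series is a power of the Contou-Carr\`ere symbol. We give a short proof, which works over an arbitrary base ring. The explicit formula for the symbol and its integrality follow from the same computation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let us begin with Laurent series in one variable over a commutative ring $A$. The symbol of Contou-Carr\`ere~\cite{CC} is a pairing $A((t))^*\times A((t))^*\to A^*$ that extends the tame symbol from fields to all rings. For $\Q$-algebras, Deligne~\cite[\S\,2.9]{Del} expressed it through $\exp\res\big(\log(f)\,dg/g\big)$. For Artinian rings, Anderson and Pablos Romo~\cite{AP} computed it by factoring series into binomials.

In two variables, the symbol was constructed by Osipov and Zhu~\cite{OZ}, who also identified it with a composition of boundary maps in algebraic $K$-theory.

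\medskip

For any number of variables, Gorchinskiy and Osipov~\cite{GO} took this composition as the definition. It gives homomorphisms
$$
CC_n\;:\;K^M_{n+1}\big(A((t_1))\ldots((t_n))\big)\lrto A^*
$$
that are functorial in $A$. Their main theorem~\cite[Theor.\,8.7, 8.10]{GO} is a universal property: on algebras over a torsion free ring $R$, every functorial homomorphism between these groups is a power of $CC_n$, and the exponent is a uniquely determined locally constant function on $\Spec(R)$. They also generalized Deligne's formula and showed that it expands into a series with integral coefficients.

Later they replaced the multiplicative group by more general flat group schemes~\cite{GO20}; we do not treat this extension. Levashev~\cite{Lev} obtained another characterization of $CC_n$, with invariance under continuous automorphisms in place of the Steinberg relations. Both results assume that the base ring is torsion free.

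\medskip

In this paper we prove the universal property for every ring $R$, see Theorem~\ref{theor:main}. We know of no earlier proof when $R$ has torsion. We then recover the explicit formula and its integrality, see Theorems~\ref{theor:formula} and~\ref{theor:integral}.

\medskip

The proof in~\cite{GO} recovers a homomorphism $\Phi$ from its differential. This is possible only over $\Q$, so the loop functors are first represented by ind-schemes, and a theory of thick ind-cones is developed to pass from $R$ to $R\otimes\Q$. One then needs the exponential map on iterated Laurent series, their de Rham cohomology, and the computation of the tangent space to Milnor $K$-groups, which occupies a separate paper~\cite{GOT}.

Our method uses none of these tools. We expand $\Phi\{1+sg,f_1,\ldots,f_n\}$ in powers of a nilpotent parameter $s$ and study the first non-trivial term, whatever its degree. A single Steinberg relation shows that this term depends only on the form $g\,\frac{df_1}{f_1}\wedge\ldots\wedge\frac{df_n}{f_n}$. A geometric series shows that it depends only on the residue of this form. So the term can be read off from the values $\Phi\{a,t_1,\ldots,t_n\}$, $a\in A^*$. If these values are trivial, there can be no first non-trivial term, and it follows that $\Phi$ is trivial. Higher $K$-theory is needed only to define $CC_n$.

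Several ingredients have earlier sources, although we give their proofs. The structure of invertible Laurent series is due to Contou-Carr\`ere~\cite{CC}, and was extended to several variables in~\cite{OZ},~\cite{GO}. That the linearized Steinberg relation yields a derivation goes back to van der Kallen~\cite{vdK} and Bloch~\cite{Blo}. From~\cite{GO} we take the use of the discreteness of the group of characters of~$\gm$, and the ideas of rescaling and truncating a series, which underlie \S\S\,5.4 and~6.6 there. Our contribution is Proposition~\ref{prop:leading}, with its direct proof, and the induction based on it.

\medskip

Here is the plan. Section~\ref{sect:notation} fixes notation. Section~\ref{sect:series} reduces questions about invertible series to binomials. Section~\ref{sect:K} concerns antisymmetry of symbols and the boundary map. Section~\ref{sect:main} states and proves the three theorems.

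\section{Notation and conventions}\label{sect:notation}

All rings are commutative and have a unit. We fix $n\geqslant 1$ and put $\LL^n(A):=A((t_1))\ldots((t_n))$. Elements of this ring are written as $\sum a_lt^l$, where $l\in\Z^n$ and $t^l:=t_1^{l_1}\ldots t_n^{l_n}$. Whether such a sum belongs to $\LL^n(A)$ depends only on its support $\{l\mid a_l\ne 0\}$. By a {\it constant} we mean an element of $A^*$. By a {\it binomial} we mean an element $1-at^l$ with $a\in A$ {\it nilpotent}; the case $l=0$ is allowed.

We order $\Z^n$ lexicographically, comparing the last coordinates first. For $f\in\LL^n(A)^*$, the function $\nu(f)\colon\Spec(A)\to\Z^n$ sends a prime $\mathfrak p$ to the least exponent in the reduction of $f$ modulo $\mathfrak p$. For $f_1,\ldots,f_n\in\LL^n(A)^*$, put
$$
J(f_1,\ldots,f_n):=\det\left(\frac{t_j}{f_i}\,\frac{\partial f_i}{\partial t_j}\right),\qquad
\omega(f_1,\ldots,f_n):=\frac{df_1}{f_1}\wedge\ldots\wedge\frac{df_n}{f_n}\,.
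$$
The residue $\res\big(g\,\omega(f_1,\ldots,f_n)\big)$ is the coefficient of $t^0$ in $g\,J(f_1,\ldots,f_n)$.

\medskip

The group functors $\gm$, $L^n\gm$, and $\uz$ send $A$ to $A^*$, to $\LL^n(A)^*$, and to the group of locally constant functions $\Spec(A)\to\Z$, respectively. A {\it character over $R$} of a group functor~$F$ is a homomorphism $F(A)\to A^*$ that is functorial in an $R$-algebra $A$. The group of characters of $\gm$ over $R$ is $\uz(R)$, where $m$ corresponds to $a\mapsto a^m$. Indeed, such a character is a Laurent polynomial $P$ with $P(xy)=P(x)P(y)$ and $P(1)=1$, which means that its coefficients are orthogonal idempotents with sum~$1$.

A statement holds {\it locally on $A$} if it holds over each factor of some decomposition $A=A_1\times\ldots\times A_r$. Equalities between functorial expressions with values in $A$ can be checked locally.

\section{Invertible iterated Laurent series}\label{sect:series}

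\subsection{Deformation to a monomial}

\begin{lemma}\label{lemma:deform}
Let $f\in\LL^n(A)^*$. Locally on $A$, the function $\nu(f)$ is constant and
$$
f=a\,t^{\nu(f)}F(1)\,,\qquad\mbox{where}\quad a\in A^*,\quad F\in\LL^n\big(A[x]\big)^*,\quad F(0)=1\,.
$$
\end{lemma}
\begin{proof}
First let $n=1$. Call $h\in A((t))$ {\it small} if its coefficients in degrees $\leqslant 0$ are nilpotent. Then $1+h$ is invertible, being a unit of $A[[t]]$ plus a nilpotent element. The sets $\{\nu(f)\leqslant m\}$ and $\{\nu(f)\geqslant m\}=\{\nu(f^{-1})\leqslant -m\}$ are open in $\Spec(A)$, so locally $\nu(f)$ is an integer $m$. Then the coefficient $a$ of $t^m$ lies in no prime ideal, and the lower coefficients lie in all of them. Hence $f=at^m(1+h)$ with $h$ small, and we take $F=1+xh$.

Next, every idempotent $e\in A((t))$ belongs to $A$. Indeed, modulo a prime, $e$ is $0$ or $1$ according to the value of the locally constant function $\nu(1-e+et)$. So locally one of $e$ and $1-e$ is small. The other one is then an invertible idempotent and equals $1$.

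Now let $n>1$ and $B:=\LL^{n-1}(A)$. By the previous paragraph, decompositions of $B$ into finite products come from $A$. Thus locally on $A$ we have $f=bt_n^m(1+h)$, with $b\in B^*$ and $h\in B((t_n))$ small. Here $\nu(f)=(\nu(b),m)$, and $1+xh$ is invertible in $B[x]((t_n))\subset\LL^n\big(A[x]\big)$. It remains to apply induction on $n$ to $b$.
\end{proof}

\subsection{Reduction to binomials}

\begin{lemma}\label{lemma:trunc}
Let $\phi\colon\LL^n(A)\to A$ be a map of sets that is functorial in an $R$-algebra~$A$. If $\phi$ vanishes on Laurent polynomials for all $A$, then $\phi=0$.
\end{lemma}
\begin{proof}
A series with support $S$ is a specialization of the series $G=\sum_{l\in S}x_lt^l$ over $R[x_l;\,l\in S]$. The polynomial $\phi(G)$ involves finitely many variables. Setting the others to zero does not change it, and turns $G$ into a Laurent polynomial. So $\phi(G)=0$.
\end{proof}

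\begin{lemma}\label{lemma:binom}
Let $\chi$ be a character of $L^n\gm$ over $R$ that is trivial on binomials over all $R$-algebras. Then $\chi$ is trivial on constants. If also $\chi(t_1)=\ldots=\chi(t_n)=1$, then $\chi$ is trivial.
\end{lemma}
\begin{proof}
Let $s\in A$ be nilpotent. For a Laurent polynomial $g=\sum a_lt^l$, we have
$$
1+sg=(1+s^2g')\prod_l(1+sa_lt^l)
$$
with another Laurent polynomial $g'$. Iterating, we write $1+sg$ as a finite product of binomials, so $\chi(1+sg)=1$. By Lemma~\ref{lemma:trunc} over $A$, this holds for all $g\in\LL^n(A)$.

Hence, for $F$ as in Lemma~\ref{lemma:deform}, the polynomial $\chi(F)\in A[x]$ is congruent to $1$ modulo every power of $x$. So $\chi(F)=1$ and $\chi\big(F(1)\big)=1$. Likewise, $\chi(x)\in R[x,x^{-1}]$ is congruent to $1$ modulo every power of $x-1$. So $\chi(x)=1$, and $\chi$ is trivial on constants. The last assertion now follows from Lemma~\ref{lemma:deform}.
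\end{proof}

We will apply this lemma to functorial multilinear maps $\big(\LL^n(A)^*\big)^{\times k}\to A^*$. Fixing all arguments but one gives a character over $A$. Treating the arguments one at a time, we see that such a map is trivial once it is trivial on collections made of binomials and variables~$t_j$.

\section{Facts from algebraic $K$-theory}\label{sect:K}

\subsection{Antisymmetry of symbols}

The Milnor group $K^M_m(B)$ of a ring $B$ is generated by symbols $\{b_1,\ldots,b_m\}$, $b_i\in B^*$, subject to multilinearity and the Steinberg relations: a symbol vanishes if two adjacent entries have sum $1$. Put $L^nK^M_m(A):=K^M_m\big(\LL^n(A)\big)$. The next proof is a variant of an argument of Nesterenko and Suslin~\cite{NS}.

\begin{lemma}\label{lemma:anti}
In $K_2^M\big(\LL^n(A)\big)$ we have $\{f,g\}=-\{g,f\}$ and $\{f,f\}=\{-1,f\}$.
\end{lemma}
\begin{proof}
Put $q(f):=\{f,-f\}$. Since $q(fg)=q(f)+q(g)+\{f,g\}+\{g,f\}$, it is enough to show that $q=0$. If $1-f$ is invertible, then $q(f)=\{f,1-f\}+\{f^{-1},1-f^{-1}\}=0$. For arbitrary $f$ and all large $N$, this applies to $t_n^N$ and to $ft_n^N$, whence
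$$
0=q(ft_n^N)=q(f)+N\big(\{f,t_n\}+\{t_n,f\}\big)\,.
$$
Two consecutive values of $N$ give $q(f)=0$.
\end{proof}

\subsection{The boundary map}\label{subsect:boundary}

This subsection recalls known material and serves only to define $CC_n$. Let $\Pc^1(A)$ be the category of $A[[t]]$-modules with a resolution of length one by finitely generated projective modules. Let $\Hc(A)$ consist of those killed by a power of $t$. Let $\Vc^1(A)$ be the category of $A((t))$-modules with a resolution of length one by localizations of finitely generated projective $A[[t]]$-modules.

By the localization theorem for projective modules (see~\cite{Ger} and the proof in~\cite{Gr}), the sequence
$$
\Hc(A)\lrto\Pc^1(A)\lrto\Vc^1(A)
$$
induces a homotopy fibration in $K$-theory, and $K_{m+1}\big(\Vc^1(A)\big)=K_{m+1}\big(A((t))\big)$ for $m\geqslant 0$. Modules in $\Hc(A)$ are finitely generated and projective over $A$, see~\cite[Prop.\,7.1]{OZ}. This defines the boundary map
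$$
\partial\;:\;K_{m+1}\big(A((t))\big)\lrto K_m\big(\Hc(A)\big)\lrto K_m(A)\,.
$$
It satisfies the projection formula, see~\cite[\S\,2.4, Prop.\,5]{Kato}:
\begin{equation}\label{eq:proj}
\partial(\alpha\cdot t)=\alpha\,,\qquad \alpha\in K_m(A)\,.
\end{equation}
The following argument is due to Kato~\cite[\S\,2.1]{Kato}, in the form used in~\cite[\S\,7.3]{GO}.

\begin{lemma}\label{lemma:funct}
The map $\partial$ commutes with any homomorphism of rings $A\to B$.
\end{lemma}
\begin{proof}
In $\Pc^1(A)$ and $\Vc^1(A)$, keep only the modules $M$ with $\Tor_1^{A[[t]]}\big(M,B[[t]]\big)=0$. By the resolution theorem~\cite[\S\,4]{Q}, this does not change $K$-theory. Every $M\in\Hc(A)$ is kept, because its $\Tor_1$ is killed by a power of $t$ and embeds into a projective $B[[t]]$-module. The functor $-\otimes_{A[[t]]}B[[t]]$ is now exact and gives a map of the two fibrations. Finally, $M\otimes_{A[[t]]}B[[t]]=M\otimes_AB$ when $M$ is killed by a power of $t$.
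\end{proof}

\section{Main results}\label{sect:main}

\subsection{The universal property}

\begin{defin}
The {\it Contou-Carr\`ere symbol} is the composition
$$
CC_n\;:\;K^M_{n+1}\big(\LL^n(A)\big)\lrto K_{n+1}\big(\LL^n(A)\big)\stackrel{\partial^{\,n}}\lrto K_1(A)\stackrel{\det}\lrto A^*\,,
$$
where the first map is given by the product in $K$-theory.
\end{defin}

By Lemma~\ref{lemma:funct}, this is a character of $L^nK^M_{n+1}$. Any character $\Phi$ of $L^nK^M_{n+1}$ defines a character of $\gm$:
$$
\theta_\Phi(a):=\Phi\{a,t_1,\ldots,t_n\}\,.
$$
By formula~\eqref{eq:proj}, we have $\theta_{CC_n}(a)=a$.

\begin{theor}\label{theor:main}
For any ring $R$, the map $\Phi\mapsto\theta_\Phi$ is an isomorphism from the group of characters of $L^nK^M_{n+1}$ over $R$ to $\uz(R)$. Its inverse is $m\mapsto (CC_n)^m$.
\end{theor}

The proof is given in Subsection~\ref{subsect:proof}, after the following computation.

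\subsection{The leading term of a character}

For $d\geqslant 1$, call a character $\Phi$ of $L^nK^M_{n+1}$ over $R$ {\it $d$-trivial} if
$$
\Phi\{1+sg,f_1,\ldots,f_n\}=1
$$
for every $R$-algebra $A$, all $g\in\LL^n(A)$, $f_i\in\LL^n(A)^*$, and all $s\in A$ with $s^d=0$. Every character is $1$-trivial.

\begin{prop}\label{prop:leading}
If $\Phi$ is $d$-trivial and $s^{d+1}=0$, then for all $g$ and $f_1,\ldots,f_n$ we have
$$
\Phi\{1+sg,f_1,\ldots,f_n\}=\theta_\Phi\Big(1+s\res\big(g\,\omega(f_1,\ldots,f_n)\big)\Big)\,.
$$
\end{prop}
\begin{proof}
We work with algebras $A$ over $R':=R[s]/(s^{d+1})$ and put
$$
\langle g;f_1,\ldots,f_n\rangle:=\Phi\{1+sg,f_1,\ldots,f_n\}\,,\qquad \lambda(g):=\langle g;t_1,\ldots,t_n\rangle\,.
$$
Antisymmetry of symbols (Lemma~\ref{lemma:anti}) is used freely.

\medskip

{\it Step 1.} We record three identities. The quotient of $(1+sg)(1+sh)$ by $1+s(g+h)$ lies in $1+s^2\LL^n(A)$, and $(s^2)^d=0$. Since $\Phi$ is $d$-trivial, we get
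\begin{equation}\label{eq:add}
\langle g+h;f_1,\ldots,f_n\rangle=\langle g;f_1,\ldots,f_n\rangle\,\langle h;f_1,\ldots,f_n\rangle\,.
\end{equation}

In $A[x,y]/(x^{d+1},y^{d+1})$, the element $\Phi\{1+xg,1+yh,f_2,\ldots,f_n\}-1$ vanishes modulo $x^d$ and modulo $y$. So it is divisible by $x^dy$. Setting $x=y=s$, we get
\begin{equation}\label{eq:two}
\Phi\{1+sg,1+sh,f_2,\ldots,f_n\}=1\,.
\end{equation}

Let $b\in A$ be nilpotent. The character $a\mapsto\Phi\{a,1+bh,f_2,\ldots,f_n\}$ of $\gm$ over $A$ becomes trivial over $A/(b)$, and $\uz(A)=\uz\big(A/(b)\big)$. Therefore
\begin{equation}\label{eq:rigid}
\Phi\{a,1+bh,f_2,\ldots,f_n\}=1\,,\qquad a\in A^*\,.
\end{equation}
In particular, $\langle g;f_1,\ldots,f_n\rangle=1$ if one of the $f_i$ is a constant.

\medskip

{\it Step 2.} We linearize the Steinberg relation. Fix $f_2,\ldots,f_n$ and omit them from the notation. Suppose that $u$, $v$, and $w=u+v$ are invertible series. Then
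$$
\frac uw\,(1+sgv)+\frac vw\,(1-sgu)=1\,,
$$
so the symbol of the two summands vanishes. Expand this symbol into four terms and apply $\Phi$. One term is trivial by the Steinberg relation, and another one by~\eqref{eq:two}. The remaining two give $\langle gu;u/w\rangle\,\langle gv;v/w\rangle=1$. By~\eqref{eq:add}, this means that
\begin{equation}\label{eq:deriv}
\langle gw;w\rangle=\langle gu;u\rangle\,\langle gv;v\rangle\,.
\end{equation}

Let $a\in A$ be nilpotent and $u=t^l$ with $l\ne 0$. Then $1-u$ is invertible: use the geometric series in $u$ or in $u^{-1}$. Apply~\eqref{eq:deriv} to the sums
$$
1-au=(1-a)u+(1-u)\,,\qquad 1=u+(1-u)\,,
$$
and divide the results. Since $1-a$ is a constant, we obtain
$$
\langle g(1-au);1-au\rangle=\langle g(1-a)u;u\rangle\,\langle gu;u\rangle^{-1}=\langle -gau;u\rangle\,.
$$
Replacing $g$ by $g/(1-au)$, we arrive at
\begin{equation}\label{eq:chain}
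\langle g;1-au\rangle=\Big\langle\frac{-au}{1-au}\,g\,;\,u\Big\rangle\,.
\end{equation}
This also holds for $l=0$, when both sides equal $1$.

\medskip

{\it Step 3.} We claim that
\begin{equation}\label{eq:jacob}
\langle g;f_1,\ldots,f_n\rangle=\lambda\big(g\,J(f_1,\ldots,f_n)\big)\,.
\end{equation}
Both sides are functorial, multilinear, and antisymmetric in the $f_i$. By Lemma~\ref{lemma:binom}, applied to their ratio, we may assume that each $f_i$ is a binomial or a variable. The right hand side also satisfies~\eqref{eq:chain}, by the chain rule. So, changing $g$, we may replace each binomial $1-at^l$ by $t^l$. By multilinearity, we may then assume that all the $f_i$ are variables. If two of them coincide, both sides equal $1$; on the left, use $\{f,f\}=\{-1,f\}$ and Step~1. Otherwise~\eqref{eq:jacob} is the definition of $\lambda$, up to a permutation.

\medskip

{\it Step 4.} It remains to show that $\lambda(g)=\lambda(g_0)$, where $g_0\in A$ is the coefficient of $t^0$ in $g$, because $\lambda(g_0)=\theta_\Phi(1+sg_0)$. By Lemma~\ref{lemma:trunc} and~\eqref{eq:add}, it is enough to prove that $\lambda(au^k)=1$ for $a\in A$, $k\geqslant 1$, and $u=t^l$ with $l\in\Z^n$ a primitive vector.

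Since $\Phi$ is $d$-trivial, in $R'$ we have $\lambda(u^k)=1+c_ks^d$ for some $c_k\in R$. The homomorphism of $R$-algebras $R'\to A$, $s\mapsto as$, gives
$$
\lambda(au^k)=1+c_k\,a^ds^d\,.
$$
Complete $l$ to a basis $l,l_2,\ldots,l_n$ of $\Z^n$. Over the ring $R'[x]/(x^N)$, we have
$$
J(1-xu,t^{l_2},\ldots,t^{l_n})=\pm\sum_{k\geqslant 1}x^ku^k\,,\qquad
\langle 1;1-xu,t^{l_2},\ldots,t^{l_n}\rangle=1\,.
$$
The second equality is~\eqref{eq:rigid} for the constant $1+s$. Now~\eqref{eq:jacob} and~\eqref{eq:add} yield
$$
1=\prod_{k\geqslant 1}\lambda(x^ku^k)=1+s^d\sum_{k\geqslant 1}c_k\,x^{kd}\,.
$$
Since $N$ is arbitrary, all the $c_k$ vanish.
\end{proof}

\subsection{Proof of Theorem~\ref{theor:main}}\label{subsect:proof}

The character $(CC_n)^m$ is sent to $m$. So we only have to show that $\Phi$ is trivial if $\theta_\Phi$ is.

In this case, Proposition~\ref{prop:leading} says that if $\Phi$ is $d$-trivial, then it is $(d+1)$-trivial. Hence $\Phi$ is $d$-trivial for all $d$. In particular, it kills every symbol that has a binomial entry. By Lemma~\ref{lemma:binom}, it kills every symbol that has a constant entry. If all $n+1$ entries of a symbol are among $t_1,\ldots,t_n$, then two of them coincide. By Lemma~\ref{lemma:anti}, one of these two can be replaced by $-1$, so $\Phi$ kills this symbol too. Applying Lemma~\ref{lemma:binom} to each argument in turn, we conclude that $\Phi$ is trivial. \qed

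\subsection{The explicit formula}

Let $\LL^n(A)^\sharp$ consist of the series $h=\sum a_lt^l$ such that $\sum_{l\leqslant 0}a_lt^l$ is nilpotent. For such $h$, the series $1+h$ is invertible. Indeed, $1+\sum_{l>0}a_lt^l$ is a power series in $t_n$ whose value at $t_n=0$ is invertible by induction on $n$. It follows that $1+xh$ is invertible in $\LL^n\big(A[x]\big)$.

For a $\Q$-algebra $A$ and $\omega=\omega(f_1,\ldots,f_n)$, we put
\begin{equation}\label{eq:reslog}
\res\big(\log(1+h)\,\omega\big):=\sum_{k\geqslant 1}\frac{(-1)^{k-1}}{k}\res(h^k\omega)\,.
\end{equation}
One can instead sum the logarithm first, in the natural topology of $\LL^n(A)$, as is done in~\cite{GO}. The result is the same, since $g\mapsto\res(g\,\omega)$ is continuous.

\begin{theor}\label{theor:formula}
Let $f_1,\ldots,f_n\in\LL^n(A)^*$ and $\omega=\omega(f_1,\ldots,f_n)$.
\begin{itemize}
\item[(i)]
If $A$ is a $\Q$-algebra and $h\in\LL^n(A)^\sharp$, then~\eqref{eq:reslog} is a finite sum of nilpotent elements, and
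$$
CC_n\{1+h,f_1,\ldots,f_n\}=\exp\res\big(\log(1+h)\,\omega\big)\,.
$$
\item[(ii)]
For $a\in A^*$, we have $CC_n\{a,f_1,\ldots,f_n\}=a^{\det(\nu(f_1),\ldots,\nu(f_n))}$.
\item[(iii)]
For $l_0,\ldots,l_n\in\uz(A)^n$, we have $CC_n\{t^{l_0},\ldots,t^{l_n}\}=(-1)^{\sgn(l_0,\ldots,l_n)}$. Here $\sgn$ is the unique multilinear symmetric map $(\Z^n)^{\times(n+1)}\to\Z/2\Z$ such that $\sgn(l_1,l_1,l_2,\ldots,l_n)\equiv\det(l_1,\ldots,l_n)$.
\end{itemize}
\end{theor}
\begin{proof}
$(i)$ Put $P(x):=CC_n\{1+xh,f_1,\ldots,f_n\}\in A[x]^*$. For $\varepsilon^2=0$, we have
$$
1+(x+\varepsilon)h=(1+xh)\Big(1+\varepsilon\,\frac{h}{1+xh}\Big)\,.
$$
So Proposition~\ref{prop:leading} with $d=1$ and $s=\varepsilon$ gives
$$
\frac{P'}{P}=\res\Big(\frac{h}{1+xh}\,\omega\Big)=\sum_{k\geqslant 1}(-x)^{k-1}\res(h^k\omega)\,,
$$
where the second equality is checked modulo each power of $x$. The polynomial $P$ is invertible and $P(0)=1$, so $P-1$ is nilpotent. Hence $\log P$ is a polynomial with nilpotent coefficients. Integrate the last formula and set $x=1$.

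$(ii)$ The left hand side is $a^{m(f_1,\ldots,f_n)}$, where $m$ takes values in $\uz(A)$ and is functorial, multilinear, and antisymmetric, hence alternating. The fibers of $\Spec\big(A[x]\big)$ and $\Spec\big(A[x,x^{-1}]\big)$ over $\Spec(A)$ are connected. Therefore $m\big(F(1),\ldots\big)=m\big(F(0),\ldots\big)=0$ for $F$ as in Lemma~\ref{lemma:deform}, and $m(b,\ldots)=m(1,\ldots)=0$ for $b\in A^*$. Thus we may replace each $f_i$ by $t^{\nu(f_i)}$, and it remains to note that $m(t_1,\ldots,t_n)=1$.

$(iii)$ We may assume that $l_i\in\Z^n$ and then that $A=\Z$. The values of $CC_n$ are now $\pm1$, so they define a multilinear symmetric map to $\Z/2\Z$. It has the required property by Lemma~\ref{lemma:anti} and item~$(ii)$. Such a map is unique, because any $n+1$ standard basis vectors of $\Z^n$ include a repetition.
\end{proof}

\subsection{Integrality of the explicit formula}

Fix $1\leqslant j_1<\ldots<j_q\leqslant n$, where $0\leqslant q\leqslant n$, and put $p:=n+1-q$. Take variables $x_{i,l}$ for $1\leqslant i\leqslant p$, $l\in\Z^n$, and the formal sums $G_i:=\sum_lx_{i,l}t^l$. Define a power series in the $x_{i,l}$ over $\Q$ by
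$$
\varphi:=\exp\res\big(\log(1+G_1)\,\omega(1+G_2,\ldots,1+G_p,t_{j_1},\ldots,t_{j_q})\big)\,.
$$
Each coefficient is computed by keeping finitely many variables and working modulo a power of the ideal they generate. Let $\varphi_k$ be the homogeneous component of degree $k$.

\begin{theor}\label{theor:integral}
The coefficients of $\varphi$ are integers. Let $A$ be any ring and let $g_i=\sum_la_{i,l}t^l\in\LL^n(A)^\sharp$, $1\leqslant i\leqslant p$. Then each $\varphi_k$ has only finitely many monomials that are non-zero at $a=(a_{i,l})$, we have $\varphi_k(a)=0$ for large $k$, and
$$
CC_n\{1+g_1,\ldots,1+g_p,t_{j_1},\ldots,t_{j_q}\}=\sum_{k\geqslant 0}\varphi_k(a)\,.
$$
\end{theor}
\begin{proof}
Let $S$ be either a finite set of variables or the set $\{x_{i,l}\mid a_{i,l}\ne 0\}$. A superscript~$S$ means that all other variables are set to zero. Put $C:=\Z[S]/(S)^d$. Each $G_i^S$ is a nilpotent element of $\LL^n(C)$, and we claim that
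\begin{equation}\label{eq:generic}
CC_n\{1+G_1^S,\ldots,1+G_p^S,t_{j_1},\ldots,t_{j_q}\}=\sum_{k<d}\varphi_k^S\,.
\end{equation}
For finite $S$, this is Theorem~\ref{theor:formula}$(i)$ over $C\otimes\Q\supset C$. Since the left hand side lies in $C$, the coefficients of $\varphi$ are integers. For infinite $S$, compare the coefficients of each monomial by passing to a finite subset of $S$.

Take $S=\{x_{i,l}\mid a_{i,l}\ne 0\}$. By~\eqref{eq:generic}, each $\varphi_k^S$ is a polynomial. Now apply to~\eqref{eq:generic} the homomorphism $C\to A[x]/(x^d)$, $x_{i,l}\mapsto a_{i,l}\,x$. As $d$ is arbitrary, we obtain
$$
CC_n\{1+xg_1,\ldots,1+xg_p,t_{j_1},\ldots,t_{j_q}\}=\sum_{k\geqslant 0}\varphi_k(a)\,x^k\,.
$$
The left hand side lies in $A[x]$. So the sum is finite, and we may set $x=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
G.\,W.\,Anderson, F.\,Pablos Romo, {\it Simple proofs of classical explicit reciprocity laws on curves using determinant groupoids over an Artinian local ring}, Comm. Algebra {\bf 32} (2004), 79--102.

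\bibitem{Blo}
S.\,Bloch, {\it On the tangent space to Quillen $K$-theory}, Lecture Notes in Math. {\bf 341} (1973), 205--210.

\bibitem{CC}
C.\,Contou-Carr\`ere, {\it Jacobienne locale, groupe de bivecteurs de Witt universel, et symbole mod\'er\'e}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 318} (1994), 743--746.

\bibitem{Del}
P.\,Deligne, {\it Le symbole mod\'er\'e}, Publ. Math. IH\'ES {\bf 73} (1991), 147--181.

\bibitem{Ger}
S.\,M.\,Gersten, {\it The localization theorem for projective modules}, Comm. Algebra {\bf 2} (1974).

\bibitem{GO}
S.\,Gorchinskiy, D.\,Osipov, {\it A higher-dimensional Contou-Carr\`ere symbol: local theory}, Sb. Math. {\bf 206} (2015), 1191--1259; arXiv:1505.03829.

\bibitem{GOT}
S.\,Gorchinskiy, D.\,Osipov, {\it Tangent space to Milnor $K$-groups of rings}, Proc. Steklov Inst. Math. {\bf 290} (2015), 26--34; arXiv:1505.03780.

\bibitem{GO20}
S.\,Gorchinskiy, D.\,Osipov, {\it Iterated Laurent series over rings and the Contou-Carr\`ere symbol}, Russian Math. Surveys {\bf 75} (2020), 995--1066.

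\bibitem{Gr}
D.\,Grayson, {\it Higher algebraic $K$-theory: II (after Daniel Quillen)}, Lecture Notes in Math. {\bf 551} (1976), 217--240.

\bibitem{vdK}
W.\,van der Kallen, {\it Le $K_2$ des nombres duaux}, C. R. Acad. Sci. Paris S\'er. A {\bf 273} (1971), 1204--1207.

\bibitem{Kato}
K.\,Kato, {\it A generalization of local class field theory by using $K$-groups. II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 27} (1980), 603--683.

\bibitem{Lev}
V.\,Levashev, {\it Polymultiplicative maps associated with the algebra of iterated Laurent series and the higher-dimensional Contou-Carr\`ere symbol}, Mat. Sb. {\bf 217}:4 (2026), 106--136; arXiv:2601.10335.

\bibitem{NS}
Yu.\,Nesterenko, A.\,Suslin, {\it Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Math. USSR-Izv. {\bf 34} (1990), 121--145.

\bibitem{OZ}
D.\,Osipov, X.\,Zhu, {\it The two-dimensional Contou-Carr\`ere symbol and reciprocity laws}, J. Algebraic Geom. {\bf 25} (2016), 703--774; arXiv:1305.6032.

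\bibitem{Q}
D.\,Quillen, {\it Higher algebraic $K$-theory: I}, Lecture Notes in Math. {\bf 341} (1973), 85--147.

\end{thebibliography}

\end{document}
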